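\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\omega_p}
\newcommand{\pluseq}{\mathrel{+}=}
\algblock{ParFor}{EndParFor}
\algrenewtext{ParFor}[1]{\textbf{parfor}\ #1\ \textbf{do}}
\algtext*{EndParFor}

\title{Parallel Batch-Dynamic Triangle Counting\\ without Reclassifying Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhulipala, Liu, Shun, and Yu showed that the number of triangles in an $m$-edge graph can be maintained under batches of $\Delta$ edge insertions and deletions in $O(\Delta\sqrt{\Delta+m})$ amortized work and $O(\log^*(\Delta+m))$ depth with high probability, using $O(\Delta+m)$ space. We give a short proof of this theorem. Earlier proofs divide the vertices by degree and repair their tables whenever a vertex changes sides. We divide the updates instead: the first $\Theta(\sqrt m)$ updates at a vertex are light, all later ones are heavy, and no update ever changes sides. One trace identity then handles all interactions within a batch. In a separate section, we show that the $k$-clique bounds which the same authors obtain from fast matrix multiplication can be proved, and improved, without any dynamic data structure.
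\end{abstract}

\section{Introduction}

Inserting or deleting an edge changes the number of triangles in a graph by the number of common neighbors of its endpoints. This number can be linear in the size of the graph, so a fast dynamic algorithm has to prepare part of the answer in advance. A \defn{batch-dynamic} algorithm receives many updates at once and should process them in parallel. It must therefore also deal with triangles that contain several updated edges.

Sequential algorithms with $O(\sqrt m)$ amortized update time were given by Eppstein and Spiro~\cite{ES12}, whose bound is in terms of the $h$-index, and by Kara et al.~\cite{KNNOZ19,KNNOZ20}. Both divide the vertices into a high-degree and a low-degree class. They tabulate two-edge paths through low-degree vertices, and repair the table when a vertex changes class. Dhulipala, Liu, Shun, and Yu~\cite{DLSY21} obtained the same work per update for batches, with $O(\log^*(\Delta+m))$ depth and linear space. Their algorithm has four edge tables with marked edges, five path counters for each pair of high-degree vertices, six kinds of changed triangles, and two kinds of rebalancing. It also calls a static triangle counting algorithm.

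\myparagraph{Other Related Work}
The closest precursor of our data structure is the dynamic set intersection structure of Kopelowitz, Pettie, and Porat~\cite[Section~4]{KPP15}; see~\cite{CP10} for a static relative and~\cite{KNNOZ20} for the connection to triangles. It stores the intersection size of every two large sets, and we take this table from them. When a set grows large, they have to compute a new row of the table and spread the cost over updates to that set. Their structure for witness queries~\cite[Section~5]{KPP15} splits each set in two, keeping the newest elements in a stash that is periodically emptied into the other part. Assadi and Shah~\cite{AS25} split the updates at a vertex by arrival time while that vertex moves between degree classes. Fan and Lu~\cite{FL20} parallelize the Eppstein--Spiro algorithm with logarithmic depth. The recent algorithms of~\cite{ACDKO26,HHHS26} also maintain a degree partition and rebalance it.

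Signed updates, the product rule for changes, and periodic rebuilding are standard in incremental view maintenance~\cite{KNNOZ19}. Makkar, Bader, and Green~\cite{MBG17} evaluate a batch by three rounds of neighborhood intersections, using an identity different from ours and without a sublinear bound per update.

\myparagraph{Summary of Our Contributions}
We reprove the triangle counting theorem of~\cite{DLSY21} with the same bounds and in the same model (Theorem~\ref{thm:triangle}). The step that we have not found in earlier work is to classify each update once, on arrival, so that nothing is moved afterwards. This removes promotion, demotion, the computation of new table rows, and the amortization that pays for them. The proof also needs no marked edges, no case analysis of triangles, and no static counting algorithm. The only result it imports is a parallel hash table.

Section~\ref{sec:mm}, which the triangle proof does not use, treats the matrix multiplication theorem of~\cite{DLSY21}. For every $k\ge4$ we recover its bounds, without amortization, from the classical static method of~\cite{NP85,EG04}.

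\section{Preliminaries}\label{sec:prelims}

Graphs are simple and undirected. A batch consists of $\Delta\ge1$ timestamped edge insertions and deletions, which may repeat or cancel one another. Unless stated otherwise, $m$ is the number of edges when the batch arrives.

We use the model of~\cite{DLSY21}: work and depth on a CRCW machine with arbitrary forking and a \defn{fetch-and-add} instruction of constant work and depth. Space means shared memory. We write $x\pluseq s$ for an atomic addition. To \defn{draw a ticket} from a counter is to fetch-and-add $1$. The tickets drawn from a fresh counter are thus $0,1,2,\dots$, even if they are drawn concurrently. In particular, tickets let us append to an array in parallel.

As in~\cite{DLSY21}, we use the \defn{parallel hash table} of Gil, Matias, and Vishkin~\cite{GMV91}. A table with $N$ keys takes $O(N)$ space, and a lookup takes $O(1)$ work and depth. Inserting $b$ keys, not necessarily distinct, takes $O(b)$ amortized work and $O(\log^*(N+b))$ depth with high probability (w.h.p.). We make no other use of randomness, and we never delete a key. An absent key reads as $0$. Before a parallel step writes to a table, we insert the missing keys with value $0$.

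\section{Technical Overview}

\myparagraph{High-Level Approach}
Common-neighbor counts are inner products of rows of the adjacency matrix. Suppose that the matrix is built from at most $\tau^2$ signed increments. Put the first $\tau$ increments of each row into a matrix $L$, and all others into a matrix $H$. Then every row of $L$ is short, and $H$ has few nonzero rows. Inner products involving $L$ can be computed by scanning, and those within $H$ fit into a $\tau\times\tau$ table. A row of $H$ is zero until its first increment, so it enters the table at no cost. An edge may be inserted in $L$ and deleted in $H$; only the sum $L+H$ has to be an adjacency matrix.

\myparagraph{Handling a Batch}
We keep two copies of the adjacency matrix and apply the batch to one copy at a time. Their product is linear in the copy being changed, so concurrent increments do not interact. Querying the product before, between, and after the two changes gives exactly the change in the triangle count.

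\section{Batch-Dynamic Triangle Counting}\label{sec:triangle}

This section proves the following result, which is Theorem~4.1 in the full version of~\cite{DLSY21}.

\begin{theorem}\label{thm:triangle}
The number of triangles in a graph can be maintained so that a batch of $\Delta$ edge updates takes $O(\Delta\sqrt{\Delta+m})$ amortized work and $O(\log^*(\Delta+m))$ depth w.h.p., using $O(\Delta+m)$ space.
\end{theorem}

As in~\cite{DLSY21}, a nonempty initial graph is preprocessed in $O(m^{3/2})$ work.

\subsection{Maintaining a Matrix Product}

Let $X$ and $Y$ be integer matrices indexed by the vertices, both initially zero. An \defn{increment} $(u,w,s)$ adds $s$ to entry $[u,w]$ of one of them.

\begin{lemma}\label{lem:product}
Let $\tau\ge1$ be an integer, and suppose that each of $X$ and $Y$ receives at most $\tau^2$ increments in total. There is a data structure that uses $O(\tau^2)$ space, is created in $O(\tau^2)$ work and $O(1)$ depth, and supports the following operations.
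\begin{itemize}
\item Apply $b$ increments to one of the matrices, in $O(b\tau)$ amortized work and $O(\log^*(\tau^2))$ depth w.h.p.
\item Return an entry of $XY^\top$, in $O(\tau)$ work and $O(1)$ depth.
\end{itemize}
\end{lemma}

\myparagraph{Data Structures}
Each increment to row $u$ of $X$ draws a ticket from a counter for that row. It is \defn{light} if its ticket is less than $\tau$, and \defn{heavy} otherwise. Let $L_X$ and $H_X$ be the sums of the light and of the heavy increments, so that $X=L_X+H_X$. A hash table holds the counters, the entries of $X$ and $H_X$, and, for each row $u$, the list $\Lambda_X(u)$ of its light increments, keyed by $u$ and the ticket. An array $R_X$ lists the rows that have received a heavy increment. We keep the same data for $Y$. Finally, we store
\[
T=H_XH_Y^\top .
\]
This matrix vanishes outside $R_X\times R_Y$. We keep it in an initially zero array indexed by positions in $R_X$ and $R_Y$, and record these positions in the hash table.

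Algorithm~\ref{alg:add} applies a set $I$ of increments to $X$. For $Y$, exchange $X$ with $Y$ and transpose $T$. Each line is completed for all increments before the next line starts.

\begin{algorithm}[ht]
\caption{Applying a set of increments.}\label{alg:add}
\begin{algorithmic}[1]
\Function{Add}{$X,I$}
\ParFor{$(u,w,s)\in I$}
  \State $X[u,w]\pluseq s$, and draw a ticket $i$ from the counter of row $u$.
  \State \textbf{if} $i<\tau$ \textbf{then} store $(w,s)$ at position $i$ of $\Lambda_X(u)$ \textbf{else} $H_X[u,w]\pluseq s$.
  \State \textbf{if} $i=\tau$ \textbf{then} append $u$ to $R_X$.
\EndParFor
\ParFor{heavy $(u,w,s)\in I$ and $v\in R_Y$}
  \State $T[u,v]\pluseq s\,H_Y[v,w]$.\label{line:table}
\EndParFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Each row in $R_X$ has received more than $\tau$ of the at most $\tau^2$ increments. Hence $|R_X|<\tau$, and likewise $|R_Y|<\tau$. So a $\tau\times\tau$ array suffices for $T$. Each increment creates $O(1)$ keys, so the total space is $O(\tau^2)$.

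Let $F$ be the sum of the heavy increments in a call to \textsc{Add}$(X,I)$. The call adds $F$ to $H_X$ and leaves $H_Y$ unchanged, while line~\ref{line:table} adds $FH_Y^\top$ to $T$. It therefore preserves $T=H_XH_Y^\top$. The call consists of $O(1)$ rounds of $O(b)$ hash table insertions and $O(1)$ parallel steps of $O(b\tau)$ work each.

Finally, $XY^\top=L_XY^\top+H_XL_Y^\top+H_XH_Y^\top$, and so
\[
(XY^\top)[u,v]=\sum_{(w,s)\in\Lambda_X(u)}s\,Y[v,w]\;+\sum_{(w,s)\in\Lambda_Y(v)}s\,H_X[u,w]\;+\;T[u,v].
\]
There are at most $2\tau+1$ terms. We look them up in parallel and add them atomically into one cell.
\end{proof}

\subsection{The Update Algorithm}\label{sec:update}

Let $A$ and $B$ be the adjacency matrices before and after a batch, and let $D=B-A$. Between batches we maintain that $X=Y=A$ and that $C$ is the number of triangles.

\myparagraph{Computing $D$}
The latest update to an edge determines its entry in $B$. We find it by the usual two-round tournament (cf.~\cite{SV81}), breaking ties by position in the batch. Let $\rho=\lceil\sqrt\Delta\,\rceil$. In each round, every surviving update draws a ticket $i$ from a fresh counter for its edge, and is hashed under the edge and $i$. It survives the round if it is the latest among the at most $\rho$ updates with the same edge and the same $\lfloor i/\rho\rfloor$. At most $\rho$ updates per edge survive the first round, and so one survives the second. Comparing the survivors with $X=A$ gives the at most $2\Delta$ nonzero entries of $D$. This takes $O(\Delta^{3/2})$ work and $O(\log^*\Delta)$ depth w.h.p., and $O(\Delta)$ space.

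\myparagraph{Updating the Count}
Algorithm~\ref{alg:update} treats the nonzero entries of $D$ as increments. Since $D$ is symmetric,
\[
\tr(DXY^\top)=\sum_{u,v}D[u,v]\,(XY^\top)[u,v].
\]
Each trace in the algorithm is thus computed by one query per nonzero entry of $D$, all in parallel.

\begin{algorithm}[ht]
\caption{Updating the triangle count.}\label{alg:update}
\begin{algorithmic}[1]
\Function{Update}{$D$}
\State $q_1\gets\tr(DXY^\top)$. \Comment{$X=A$, $Y=A$}
\State \Call{Add}{$Y,D$}; $q_2\gets\tr(DXY^\top)$. \Comment{$X=A$, $Y=B$}
\State \Call{Add}{$X,D$}; $q_3\gets\tr(DXY^\top)$. \Comment{$X=B$, $Y=B$}
\State $C\gets C+(q_1+q_2+q_3)/6$.
\EndFunction
\end{algorithmic}
\end{algorithm}

\myparagraph{Phases}
We \defn{start a phase} on a graph with $m_0$ edges as follows. Create an empty structure with $\tau=\lfloor\sqrt{3m_0}\rfloor+1$, set $C=0$, and call \textsc{Update} on the adjacency matrix of the graph. Later batches are processed by \textsc{Update} as long as their total size is at most $m_0/2$. The batch that exceeds this limit ends the phase. For that batch, we add $D$ only to the stored entries of $X$, scan the hash table to collect the edges of the new graph, and start a new phase on this graph.

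\subsection{Analysis}

\begin{lemma}\label{lem:correct}
After every batch, $C$ is the number of triangles.
\end{lemma}

\begin{proof}
In one phase, each matrix receives at most $2m_0+2(m_0/2)\le\tau^2$ increments, so Lemma~\ref{lem:product} applies. A graph with adjacency matrix $A$ has $\tr(A^3)/6$ triangles. Taking traces in the telescoping sum $B^3-A^3=DA^2+BDA+B^2D$ gives
\[
\tr(B^3)-\tr(A^3)=\tr(DAA)+\tr(DAB)+\tr(DBB)=q_1+q_2+q_3 .
\]
Thus \textsc{Update} keeps $C$ correct. This includes the call that starts a phase, in which $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
It remains to bound the cost. Every batch of a phase, including the last, arrives when $m_0/2\le m\le 3m_0/2$. Hence $\tau=O(\sqrt{\Delta+m})$. By Lemma~\ref{lem:product}, a batch that does not end the phase takes $O(\Delta^{3/2}+\Delta\tau)=O(\Delta\sqrt{\Delta+m})$ work.

The batch that ends the phase produces a graph with at most $m+\Delta$ edges. By the same lemma, it takes $O((m+\Delta)^{3/2})=O(m_0^{3/2}+\Delta^{3/2})$ work. We charge the second term to this batch. We share the first term among the more than $m_0/2$ updates of the phase, this batch included. Each of them pays $O(\sqrt{m_0})$, which is $O(\sqrt m)$ for the value of $m$ at its arrival.

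Every batch is handled by $O(1)$ rounds of hash table insertions and $O(1)$ parallel steps of constant depth, on structures of size $O(\Delta+m)$. This gives the depth and space bounds.
\end{proof}

\section{Dynamic $k$-Clique Counting via Fast Matrix Multiplication}\label{sec:mm}

Here $k\ge4$ is a constant, and $m\ge1$ is the larger of the edge counts before and after the batch, following the introduction of~\cite{DLSY21}. As in that paper, we assume that $N\times N$ matrices can be multiplied in $O(N^{\op})$ work and space and $O(\log N)$ depth, where $2\le\op\le3$. Define
\[
\sigma(j)=\frac j2\quad(2\le j\le5),\qquad
\sigma(3q+r)=\frac{q\op+r}{2}\quad(q\ge2,\ 0\le r\le2).
\]

\begin{theorem}\label{thm:clique}
The number of $k$-cliques can be maintained so that a batch of $\Delta$ updates takes $O\bigl(\Delta+\min(\Delta m^{\sigma(k-2)},m^{\sigma(k)})\bigr)$ work and $O(\log(\Delta+m))$ depth w.h.p., using $O(\Delta+m^{\sigma(k)})$ space.
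\end{theorem}

This implies the bounds of~\cite[Section~6]{DLSY21}, which we state in one formula for all three residues of $k$ modulo $3$. Let $\gamma=\op/(1+\op)$ and $h(j)=\lceil2j/3\rceil$.

\begin{corollary}\label{cor:clique}
A batch takes $O\bigl(\min(\Delta m^{\gamma(h(k)-1)},(\Delta+m)^{\gamma h(k)})\bigr)$ work and $O(\log(\Delta+m))$ depth w.h.p., using $O((\Delta+m)^{\gamma h(k)})$ space.
\end{corollary}

\begin{proof}
We have $\gamma\ge2/3$ and $2\gamma\ge\op/2$. Since $h(3q+r)=2q+r$, it follows that $\sigma(j)\le\gamma h(j)$ for $j\ge6$. The same holds for $j=2,4,5$, where $h(j)=2,3,4$. As $h(k-2)\le h(k)-1$, we also get $\sigma(k-2)\le\gamma(h(k)-1)$ for $k\ne5$. For $k=5$ this inequality reads $3/2\le3\gamma$, which is true.
\end{proof}

For $\op=2.373$, the exponents in the corollary are about $0.469k$, and those in the theorem are about $0.396k$, up to additive constants.

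\subsection{Static Counting}

The next lemma combines degree ordering~\cite{CN85} with the reduction to matrix multiplication of Ne\v{s}et\v{r}il and Poljak~\cite{NP85} and of Eisenbrand and Grandoni~\cite{EG04}. We include the proof in order to check the depth. Write $K_j(G)$ for the number of $j$-cliques in $G$.

\begin{lemma}\label{lem:static}
Let $j\ge2$ be a constant. Let $G$ be given as a list of $O(m)$ edges on vertices numbered from $1$ to $O(m)$, together with a constant-time adjacency test. Then $K_j(G)$ can be computed in $O(m^{\sigma(j)})$ work and space and $O(\log m)$ depth.
\end{lemma}

\begin{proof}
Order the vertices by degree, breaking ties by number. If a vertex has $d$ later neighbors, each of them has degree at least $d$, so $d=O(\sqrt m)$. Build the lists of later neighbors using tickets and prefix sums. For $a\ge2$, an $a$-clique written in increasing order consists of an edge followed by $a-2$ later neighbors of its first vertex. Testing all $O(m^{a/2})$ such tuples in parallel lists the $a$-cliques. This settles $j\le5$.

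Now let $j=3q+r$ with $q\ge2$, and list the $q$-cliques and the $(q+r)$-cliques. Call two cliques \emph{compatible} if they are disjoint and their union is a clique. Let $U$ be the $0/1$ compatibility matrix between $q$-cliques, and let $W$ be the one between $q$-cliques and $(q+r)$-cliques. Counting ordered triples of pairwise compatible cliques gives
\[
\sum_{P,Q}W[P,Q]\,(UW)[P,Q]=\frac{j!}{q!\,q!\,(q+r)!}\,K_j(G).
\]
The product $UW$ splits into $O(m^{r/2})$ independent square products of dimension $O(m^{q/2})$. They take $O(m^{\sigma(j)})$ work and space in total, which also covers building the matrices.
\end{proof}

\subsection{Processing a Batch}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We store only the edge list and the count. Given a batch, group its updates by edge using hashing and tickets, and find the latest in each group with a balanced tree. This takes $O(\Delta)$ work and $O(\log\Delta)$ depth w.h.p. Let $e_1,\dots,e_b$ be the edges that change, with $s_i=1$ if $e_i$ is inserted and $s_i=-1$ if it is deleted.

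Let $G_i$ be the graph after the first $i$ changes, and let $J_i$ be its subgraph induced by the common neighbors of the endpoints of $e_i$. The $k$-cliques created or destroyed by the $i$th change correspond to the $(k-2)$-cliques of $J_i$. Therefore
\[
K_k(G_b)-K_k(G_0)=\sum_{i=1}^b s_i\,K_{k-2}(J_i).
\]
Hash the at most $2m$ edges of $G_0\cup G_b$, storing with each its old status and the index of its change, if any. Renumber their endpoints from $1$ to $O(m)$. Adjacency in any $G_i$ or $J_i$ can now be tested in constant time, so one scan of these edges lists the edges of $J_i$. By Lemma~\ref{lem:static}, all terms of the sum can be computed in parallel in $O(\Delta m^{\sigma(k-2)})$ work and space. If $\Delta m^{\sigma(k-2)}>m^{\sigma(k)}$, we instead apply the lemma once to $G_b$. In both cases, writing the new edge list takes $O(m)$ further work.
\end{proof}

\section{Conclusion}

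Batch-dynamic triangle counting reduces to querying the product of two matrices, and this product can be maintained without ever moving an increment. The only rebuilding left is the restart at the end of a phase. In the fetch-and-add model, hash table insertion is the only step of the triangle algorithm that needs randomness or more than constant depth.

\end{document}
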